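\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Blocking chords]{A subquadratic bound for blocking points in convex position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $B$ blocks a finite planar set $P$ if it is disjoint from $P$ and meets every segment joining two points of $P$. P\'or and Wood conjectured that any $n$ points in convex position need $\gg n^2$ blockers. This note shows that the conjecture fails by a power of $n$: there are $n$ points on a circle which are blocked by a set $B$ with
$$|B| \ll n^{5/3}(\log n)^{4/3}.$$
We also prove that any $n$ points on a circle need $\gg_\varepsilon n^{7/6-\varepsilon}$ blockers, improving the known bound $n\log n$ for such sets. Both results can be phrased using the correspondence between collinear triples and equal products of shifts. The construction is elementary, and the lower bound uses incidence geometry in a Cartesian product.
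\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\mathbb R^2$ be a set of $n$ points, no three of them collinear. A \emph{chord} of $P$ is an open segment joining two of its points. A set $B$ \emph{blocks} $P$ if it meets every chord, and $b(P)$ denotes the smallest size of such a set. Clearly $n-1\le b(P)\le\binom n2$. The problem of estimating $b(P)$ was studied by Matou\v sek \cite{Mat}, by Dumitrescu, Pach and T\'oth \cite{DPT}, and by P\'or and Wood \cite{PW}. A construction of Pach \cite{Pach} gives sets with $b(P)\le n\exp(O(\sqrt{\log n}))$, in which the blockers are the midpoints of the chords.

Sets in convex position have appeared to be much harder to block. For every such set we have\footnote{We write $X\ll Y$, $Y\gg X$ or $X=O(Y)$ when $X\le CY$ for an absolute constant $C$. A subscript $\varepsilon$ allows $C$ to depend on $\varepsilon$.}
\begin{equation}\label{known}
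b(P)\gg n\log n;
\end{equation}
see \cite{DPT,Mat} and the earlier colouring result of Kostochka and Kratochv\'il \cite{KK}. Midpoints no longer help, since Erd\H os, Fishburn and F\"uredi \cite{EFF} showed that there are always $\gg n^2$ of them. A regular polygon also needs $\gg n^2$ blockers, because at most seven of its diagonals meet at any interior point other than the centre \cite{PR}. P\'or and Wood \cite{PW} conjectured that
\begin{equation}\label{conj}
b(P)\gg n^2
\end{equation}
for every $P$ in convex position. Our main result disproves this.

\begin{theorem}\label{upper}
For every $n\ge2$, there is a set $P$ of $n$ points on a circle such that
$$b(P)\ll n^{5/3}(\log n)^{4/3}.$$
\end{theorem}

We know of no earlier construction in convex position which saves a power of $n$. For points on a circle, we can also improve \eqref{known} by a power of $n$. The correct exponent for such sets therefore lies strictly between $1$ and $2$.

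\begin{theorem}\label{lower}
Let $\varepsilon>0$. Every set $P$ of $n\ge2$ points on a circle satisfies
$$b(P)\gg_\varepsilon n^{7/6-\varepsilon}.$$
\end{theorem}

Our proof of Theorem \ref{lower} has features in common with an argument of Roche-Newton \cite{RN}, which is closely related to work of Jones \cite{Jones}. There, an equality between products of shifts, $(a-b)(a'-c')=(a-c)(a'-b')$, is read as a collinear triple in $A\times A$, and the triples are counted by summing the Szemer\'edi--Trotter bound over dyadic scales. We begin by making such a translation in the opposite direction. The projective map
$$(X,Y)\mapsto\left(\frac{2X}{1+Y},\frac{1-Y}{1+Y}\right)$$
takes the parabola $Y=X^2$ onto the unit circle minus one point, and takes chords to chords. It is therefore enough to prove both theorems for sets
$$P_A:=\{(x,x^2):x\in A\},\qquad A\subset\mathbb R.$$
The point $(a,a^2+c)$ lies on the chord from $(x,x^2)$ to $(y,y^2)$ if and only if
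\begin{equation}\label{dictionary}
(a-x)(y-a)=c>0.
\end{equation}
So two chords can share a blocker only if they give equal products after a common shift $a$.

For example, take $A=\{1,\dots,n\}$ and put $a$ in the middle. Then Erd\H os's multiplication table theorem shows that the chords joining the two halves need only $o(n^2)$ blockers. To save a power of $n$, we take $A$ to be a set of fractions of bounded height, and we average over many rational choices of $(a,c)$. Sets of fractions have been used before to produce few sums and products along the edges of a graph, by Alon, Ruzsa and Solymosi \cite{ARS}.

For Theorem \ref{lower}, we eliminate $x$ from two equations of the form \eqref{dictionary}. This gives an incidence problem in $A\times A$, as in \cite{RN}, but with M\"obius transformations in place of lines. Composing maps in order to obtain many rich curves is an idea of Elekes; see \cite{EK} for the projective case.

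Three known results are used, all in the proof of Theorem \ref{lower}. The first is the Szemer\'edi--Trotter Theorem \cite{ST}: if $B\subset\mathbb R^2$ is finite and $2\le k\le|B|^{1/2}$, then the set $L_k$ of lines with at least $k$ points of $B$ satisfies
\begin{equation}\label{ST}
|L_k|\ll |B|^2/k^3.
\end{equation}
The second is Beck's Theorem \cite{Beck}: if every line misses at least $k$ out of $m$ given points in $\mathbb R^2$, then these points span $\gg km$ lines. The third is the incidence bound of Sharir and Zahl \cite{SZ} for three-dimensional families of algebraic curves, of which we need one case. If $S\subset\mathbb R^2$ is finite and $G$ is a finite set of real M\"obius transformations, then the number of incidences between $S$ and the graphs of the maps in $G$ satisfies
\begin{equation}\label{SZ}
I(S,G)\ll_\varepsilon |S|^{6/11}|G|^{9/11+\varepsilon}+|S|^{2/3}|G|^{2/3}+|S|+|G|.
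\end{equation}

\section{Rational points on chords}

Fix an integer $H\ge2$, and define
$$V:=\{(p_1,p_2)\in\mathbb Z^2: H\le p_1\le 2H,\ 0\le p_2\le H,\ \gcd(p_1,p_2)=1\}$$
and $A:=\{p_2/p_1:p\in V\}$. The usual count of coprime pairs gives
$$H^2\ll|A|=|V|\ll H^2.$$

A chord of $P_A$ corresponds to two distinct vectors $p,q\in V$, which we order so that
$$\Delta:=p_1q_2-p_2q_1$$
is positive. Then $\Delta\le2H^2$. Since $p$ is primitive, there is $p^*\in\mathbb Z^2$ with $\det(p,p^*)=1$, and so $q=tp+\Delta p^*$ for some integer $t$. Since $q$ is primitive, $\gcd(t,\Delta)=1$. The congruence
\begin{equation}\label{type}
q\equiv tp\pmod\Delta
\end{equation}
determines $t$ modulo $\Delta$, and we call $(\Delta,t\bmod\Delta)$ the \emph{type} of the chord. The \emph{lattice of the chord} is
$$\Lambda:=\{(e,f)\in\mathbb Z^2:e+t^2f\equiv0\pmod\Delta\},$$
which has determinant $\Delta$. Its points in the positive quadrant provide blockers.

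\begin{lemma}\label{blockers}
Let $(e,f)\in\Lambda$ with $e,f>0$, and put
$$(\alpha,\beta,\gamma):=\frac e\Delta(p_1^2,p_1p_2,p_2^2)+\frac f\Delta(q_1^2,q_1q_2,q_2^2).$$
Then $\alpha,\beta,\gamma$ are integers satisfying
$$\alpha\gamma-\beta^2=ef,\qquad 1\le\alpha,\gamma\le 4H^2(e+f)/\Delta,$$
and the point $(\beta/\alpha,\gamma/\alpha)$ lies on the chord. Different pairs $(e,f)$ give different triples.
\end{lemma}

\begin{proof}
By \eqref{type}, we have $q_iq_j\equiv t^2p_ip_j\pmod\Delta$, so the triple is integral. Expanding gives
$$\Delta^2(\alpha\gamma-\beta^2)=ef(p_1q_2-p_2q_1)^2=ef\Delta^2.$$
In particular, the non-negative integers $\alpha$ and $\gamma$ are non-zero. The upper bound holds because all coordinates of $p$ and $q$ lie in $[0,2H]$.

The point $(\beta/\alpha,\gamma/\alpha)$ is the combination of the two endpoints of the chord with weights $ep_1^2/(\Delta\alpha)$ and $fq_1^2/(\Delta\alpha)$. These weights are positive and sum to $1$. The last assertion holds because $(p_1^2,p_1p_2,p_2^2)$ and $(q_1^2,q_1q_2,q_2^2)$ are linearly independent.
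\end{proof}

A lattice with a very short vector may have no small points in the positive quadrant, so such lattices are treated separately. Let $E\ge1$ be a parameter. A chord is \emph{exceptional} if its lattice contains a non-zero vector of Euclidean length less than $E$.

\begin{lemma}\label{many}
Suppose that a chord is not exceptional, and put $U:=16\Delta/E$. Then its lattice has at least $U^2/(4\Delta)$ points in the square $(0,U)^2$.
\end{lemma}

\begin{proof}
Take a reduced basis $u,v$ of $\Lambda$, so that $|u|\le|v|$ and $|u||v|\le2\Delta/\sqrt3$. Since $|u|\ge E$, we have $|v|<U/8$. The lattice translates of the parallelogram spanned by $u$ and $v$ tile the plane, and each has area $\Delta$ and diameter less than $U/4$. At least $U^2/(4\Delta)$ tiles meet $[U/4,3U/4]^2$. Each of them lies inside $(0,U)^2$, and so does the lattice point by which it was translated.
\end{proof}

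\begin{lemma}\label{few}
The number of exceptional chords is $O(H^2E^2\log^2H)$.
\end{lemma}

\begin{proof}
We first show that there are $O(H^2/\Delta)$ chords of any given type $(\Delta,t)$. By \eqref{type}, the vectors $r=(p_1,q_1)$ and $r'=(p_2,q_2)$ belong to the lattice
$$\Gamma:=\{(u,v)\in\mathbb Z^2:v\equiv tu\pmod\Delta\}.$$
They form a basis of $\Gamma$, because $\det(r,r')=\Delta=\det\Gamma$. Hence $r$ is a primitive vector of $\Gamma$, lying in the positive quadrant and having length at most $3H$. Two different such vectors are not parallel, so their determinant is at least $\Delta$ in absolute value. The angle between them is therefore at least $\Delta/(9H^2)$. As $\Delta\le2H^2$, this leaves $O(H^2/\Delta)$ choices for $r$.

Given $r$, the condition $\det(r,r')=\Delta$ determines $r'\in\Gamma$ up to adding an integer multiple of $r$. Since $0\le p_2\le H\le p_1$, there are at most two choices for $r'$. This proves the claim.

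Next, fix $\Delta$ and let $N(\Delta)$ be the number of invertible residues $t$ for which $\Lambda$ has a non-zero vector $(e,f)$ of length less than $E$. Writing $\tau$ for the divisor function, we show that
\begin{equation}\label{N}
N(\Delta)\le8E^2\tau(\Delta)\sum_{d\mid\Delta}\frac1d.
\end{equation}
This is trivial if $\Delta<E$, so assume that $\Delta\ge E$. Then $e$ and $f$ are both non-zero, since if one vanished the other would be divisible by $\Delta$. The number $d=\gcd(f,\Delta)$ divides $e$, so for each $d\mid\Delta$ there are at most $(2E/d)^2$ possible vectors $(e,f)$. For each vector, the congruence $e+t^2f\equiv0\pmod\Delta$ allows at most $d$ values of $t^2$ modulo $\Delta$. An invertible residue has at most two square roots modulo an odd prime power and at most four modulo a power of two, and hence at most $2\tau(\Delta)$ modulo $\Delta$. This proves \eqref{N}.

Finally, write $\Delta=dm$ and use $\tau(dm)\le\tau(d)\tau(m)$. The number of exceptional chords is
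$$\ll\sum_{\Delta\le2H^2}\frac{H^2}{\Delta}N(\Delta)\ll H^2E^2\sum_{d\ge1}\frac{\tau(d)}{d^2}\sum_{m\le2H^2}\frac{\tau(m)}m\ll H^2E^2\log^2H.$$
\end{proof}

\section{Proof of Theorem \ref{upper}}

Put $T:=128H^2/E$. Let $W$ be the set of integer triples $w=(\alpha,\beta,\gamma)$ such that
$$1\le\alpha,\gamma\le T,\qquad D(w):=\alpha\gamma-\beta^2>0.$$
Select each $w\in W$ independently with probability
$$\min\left\{1,\frac{E\log H}{\sqrt{D(w)}}\right\},$$
and let $B_0$ be the set of points $(\beta/\alpha,\gamma/\alpha)$ arising from the selected triples.

For fixed $\alpha$ and $\gamma$, the two extreme values of $\beta$ each contribute at most $1$ to $\sum_\beta D(w)^{-1/2}$. By monotonicity, the remaining terms contribute at most
$$2\int_0^{\sqrt{\alpha\gamma}}\frac{ds}{\sqrt{\alpha\gamma-s^2}}=\pi.$$
Therefore
\begin{equation}\label{size}
\mathbb E|B_0|\ll T^2E\log H\ll\frac{H^4\log H}{E}.
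\end{equation}

Now consider a chord which is not exceptional, and let $U=16\Delta/E$. Lemmas \ref{blockers} and \ref{many} give at least $U^2/(4\Delta)$ different triples $w$ whose points lie on this chord. They satisfy $0<D(w)\le U^2$ and $1\le\alpha,\gamma\le8H^2U/\Delta=T$, so they belong to $W$. Since $1-\min\{1,s\}\le\exp(-s)$, the probability that none of them is selected is at most
$$\exp\left(-\frac{U^2}{4\Delta}\cdot\frac{E\log H}{U}\right)=H^{-4}.$$
There are $O(H^4)$ chords, so the expected number of non-exceptional chords missed by $B_0$ is $O(1)$.

Add to $B_0$ the midpoint of every chord that it misses. The resulting set blocks $P_A$. Bounding its expected size by \eqref{size} and Lemma \ref{few}, we obtain
$$b(P_A)\ll\frac{H^4\log H}{E}+H^2E^2\log^2H.$$
The choice $E=(H^2/\log H)^{1/3}$ gives $b(P_A)\ll H^{10/3}(\log H)^{4/3}$. Given $n$, choose $H\ll n^{1/2}$ such that $|A|\ge n$, and keep any $n$ points of $P_A$. $\square$

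\subsection{Remark}
The exceptional chords are responsible for the exponent $5/3$. If we take $E=H/\log^2H$ instead, the same argument and Markov's inequality give $n$ points on a circle for which $O(n^{3/2}\log^3n)$ blockers meet all but $O(n^2/\log^2n)$ of the chords.

\section{Energy bound}

From now on, $A$ is an arbitrary set of $n$ real numbers, and $B$ is a finite set of points lying strictly above the parabola. To $b=(b_1,b_2)\in B$ we attach a M\"obius transformation and its matrix,
$$\sigma_b(x):=\frac{b_1x-b_2}{x-b_1},\qquad M_b:=\begin{pmatrix}b_1&-b_2\\1&-b_1\end{pmatrix}.$$
The matrix has trace zero and determinant $b_2-b_1^2>0$, so $\sigma_b$ is an involution. Different points give different involutions. If $b=(a,a^2+c)$, then \eqref{dictionary} says precisely that $\sigma_b(x)=y$.

A line is \emph{heavy} if it contains more than $|B|^{1/2}$ points of $B$, and \emph{light} otherwise.

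\begin{lemma}\label{energy}
Let $Q$ be the number of quintuples $(x,y,z,b,b')\in A^3\times B^2$ such that $b\ne b'$, the line through $b$ and $b'$ is light, and
\begin{equation}\label{system}
\sigma_b(x)=y,\qquad\sigma_{b'}(x)=z.
\end{equation}
Then, for every $\varepsilon>0$,
$$Q\ll_\varepsilon n^{12/11}|B|^{18/11+\varepsilon}+n^{4/3}|B|^{4/3}+n^2|B|^{1/2}+|B|^2.$$
\end{lemma}

\begin{proof}
For a M\"obius transformation $g$ other than the identity, let $r(g)$ be the number of pairs $(b,b')\in B^2$ with $g=\sigma_{b'}\sigma_b$. Suppose that $r(g)>0$, and let $M=(m_{ij})$ be a matrix of $g$. For each such pair, $MM_b$ is proportional to $M_{b'}$ and $M_{b'}M$ is proportional to $M_b$. Both products therefore have trace zero, which means that $b$ and $b'$ both satisfy the equation
$$(m_{11}-m_{22})X-m_{21}Y+m_{12}=0.$$
Since $M$ is not scalar, this equation is not trivial, and so it defines a line $l_g$. Also, $g$ and $b$ determine $b'$, so $r(g)\le|l_g\cap B|$.

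For $j\ge0$, let $G_j$ be the set of those $g$ for which $l_g$ is light and $2^j\le r(g)<2^{j+1}$. It is empty unless $2^j\le|B|^{1/2}$. A pair representing an element of $G_j$ spans a light line with at least $\max\{2,2^j\}$ points of $B$. Grouping these lines dyadically and applying \eqref{ST}, we get
$$2^j|G_j|\ll\sum_{i\ge j}2^{2i}\frac{|B|^2}{2^{3i}}\ll\frac{|B|^2}{2^j}.$$
Thus $|G_j|\ll4^{-j}|B|^2$.

A solution of \eqref{system} is determined by $(y,z,b,b')$, and the point $(y,z)\in A\times A$ lies on the graph of $\sigma_{b'}\sigma_b$. By \eqref{SZ}, applied with $\varepsilon/2$,
\begin{align*}
Q&\le\sum_{2^j\le|B|^{1/2}}2^{j+1}I(A\times A,G_j)\\
&\ll_\varepsilon\sum_{2^j\le|B|^{1/2}}\left(\frac{n^{12/11}|B|^{18/11+\varepsilon}}{2^{7j/11}}+\frac{n^{4/3}|B|^{4/3}}{2^{j/3}}+2^jn^2+\frac{|B|^2}{2^j}\right).
\end{align*}
Summing the four geometric series completes the proof.
\end{proof}

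\section{Proof of Theorem \ref{lower}}

Let $B$ be a smallest set blocking $P_A$. All of its points lie on chords, and hence strictly above the parabola. We may assume that $n$ is large and that $n-1\le|B|\le n^{7/6}$. By \eqref{ST}, there are $O(|B|^{1/2})$ heavy lines.

For distinct $x,y\in A$, choose a point $b_{xy}=b_{yx}\in B$ on the corresponding chord. For each $x$, the set
$$B_x:=\{b_{xy}:y\in A,\ y\ne x\}$$
has $n-1$ elements, and they lie on different lines through $(x,x^2)$. Call $x$ \emph{degenerate} if some line $l_x$ contains all but at most $n/10$ points of $B_x$. Let $m$ be the number of degenerate elements. We claim that $m\le n/2$.

If $x$ is degenerate, then $l_x$ is heavy and does not pass through $(x,x^2)$. Whenever $b_{xy}\in l_x$, the points $(x,x^2)$ and $(y,y^2)$ lie strictly on opposite sides of $l_x$. Consequently, the open side of $l_x$ which does not contain $(x,x^2)$ contains more than $n/2$ points of $P_A$.

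Consider an ordered pair of distinct degenerate elements $x,y$ with $b_{xy}\in l_x\cap l_y$. If $l_x=l_y$, then both open sides of this line contain more than $n/2$ points of $P_A$, which is impossible. So $b_{xy}$ is the only common point of $l_x$ and $l_y$. Given $x$, the heavy line $l_y$ therefore determines $b_{xy}$, and hence $y$. There are thus $O(m|B|^{1/2})$ pairs of this kind.

Every other ordered pair of distinct degenerate elements has $b_{xy}\notin l_x$ or $b_{xy}\notin l_y$, and there are at most $2mn/10$ of those. Hence
$$m(m-1)\le \frac{mn}5+O(m|B|^{1/2}),$$
and the claim follows.

If $x$ is not degenerate, then Beck's Theorem shows that $B_x$ spans $\gg n^2$ lines. All but $O(|B|^{1/2})$ of them are light, and each light one gives a different quintuple $(x,y,z,b_{xy},b_{xz})$ counted by $Q$. Summing over the non-degenerate $x$ and applying Lemma \ref{energy}, we have
$$n^3\ll Q\ll_\varepsilon n^{12/11}|B|^{18/11+\varepsilon}+n^{4/3}|B|^{4/3}+n^2|B|^{1/2}+|B|^2.$$
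As $|B|\le n^{7/6}$, the last three terms are $O(n^{26/9})$. Therefore
$$|B|^{18/11+\varepsilon}\gg_\varepsilon n^{21/11},$$
which implies that $|B|\gg_\varepsilon n^{7/6-\varepsilon}$. $\square$

\subsection{Remarks}
In Theorem \ref{lower} it is essential that each blocker lies between the two points that it blocks. The lines spanned by a regular $n$-gon can all be met by $n$ points at infinity, and for that configuration every vertex is degenerate in the sense used above.

We do not know the correct exponent for points on a circle, beyond the range $[7/6,5/3]$. The proof of Theorem \ref{lower} also depends on the points lying on a conic, so it does not improve \eqref{known} for arbitrary sets in convex position.

\begin{thebibliography}{99}

\bibitem{ARS} N. Alon, I. Ruzsa and J. Solymosi, \emph{Sums, products, and ratios along the edges of a graph}, Publ. Mat. 64 (2020), 143--155.

\bibitem{Beck} J. Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H os in combinatorial geometry}, Combinatorica 3 (1983), 281--297.

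\bibitem{DPT} A. Dumitrescu, J. Pach and G. T\'oth, \emph{A note on blocking visibility between points}, Geombinatorics 19 (2009), 67--73.

\bibitem{EK} G. Elekes and Z. Kir\'aly, \emph{On the combinatorics of projective mappings}, J. Algebraic Combin. 14 (2001), 183--197.

\bibitem{EFF} P. Erd\H os, P. Fishburn and Z. F\"uredi, \emph{Midpoints of diagonals of convex $n$-gons}, SIAM J. Discrete Math. 4 (1991), 329--341.

\bibitem{Jones} T. G. F. Jones, \emph{New quantitative estimates on the incidence geometry and growth of finite sets}, PhD thesis, University of Bristol, 2013.

\bibitem{KK} A. Kostochka and J. Kratochv\'il, \emph{Covering and coloring polygon-circle graphs}, Discrete Math. 163 (1997), 299--305.

\bibitem{Mat} J. Matou\v sek, \emph{Blocking visibility for points in general position}, Discrete Comput. Geom. 42 (2009), 219--223.

\bibitem{Pach} J. Pach, \emph{Midpoints of segments induced by a point set}, Geombinatorics 13 (2003), 98--105.

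\bibitem{PR} B. Poonen and M. Rubinstein, \emph{The number of intersection points made by the diagonals of a regular polygon}, SIAM J. Discrete Math. 11 (1998), 135--156.

\bibitem{PW} A. P\'or and D. R. Wood, \emph{On visibility and blockers}, J. Comput. Geom. 1 (2010), 29--40.

\bibitem{RN} O. Roche-Newton, \emph{A short proof of a near-optimal cardinality estimate for the product of a sum set}, arXiv preprint, February 2015.

\bibitem{SZ} M. Sharir and J. Zahl, \emph{Cutting algebraic curves into pseudo-segments and applications}, J. Combin. Theory Ser. A 150 (2017), 1--35.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.

\end{thebibliography}

\end{document}
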